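\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture*}{Conjecture}

\numberwithin{equation}{section}

\title[Heat equations and generalized Schur indices]{Heat equations and the generalized Schur indices of the Minahan--Nemeschansky theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deb and Razamat conjectured that the generalized Schur indices of the Minahan--Nemeschansky theories of types $\rE_6$, $\rE_7$, and $\rE_8$ are all given by one contour integral, with a rescaled parameter. We prove this for every positive value of the parameter. For $\rE_6$ we use the usual definition of the index by Argyres--Seiberg duality. For $\rE_7$ and $\rE_8$ we define the index by three structural properties, which we show are satisfied by exactly one series. In all three cases the fully flavored index solves a system of heat equations and a modular differential equation of order two.
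\end{abstract}

\maketitle

\section{Introduction and statement of results}

The \textit{Schur index} of a four-dimensional $\mathcal N=2$ superconformal field theory is a $q$-series, the character of an associated vertex algebra. It has a deformation depending on a parameter $\alpha>0$, the \textit{generalized Schur index} \cite{CSVY,DR}, which gives back the Schur index for $\alpha=1$. For a gauge theory this deformation is an explicit integral. The simplest example is $\SU(2)$ with four flavors, where one obtains ($0<q<1$)
\begin{equation}\label{SQCD}
\mathcal Z(q,\alpha):=(q)_\infty^2\,\frac{\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)}\int_{|z|=1}
\left(\frac{|1-z^2|^2\,(qz^2,qz^{-2})_\infty^2}{(q^{1/2}z,q^{1/2}z^{-1})_\infty^8}\right)^{\!\alpha}\frac{dz}{2\pi i z}.
\end{equation}
Here $(a)_\infty:=\prod_{j\geq0}(1-aq^j)$ and $(a,b)_\infty:=(a)_\infty(b)_\infty$.

This theory has flavor symmetry of type $\rD_4$. Minahan and Nemeschansky \cite{MN} found analogous theories with symmetry $\rE_6$, $\rE_7$, and $\rE_8$. These are not gauge theories, and their indices are much harder to compute. Throughout, $R$ is one of these four root systems, $h$ is its Coxeter number, and
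\[
N:=\frac h6+1,\qquad \nu:=\frac{h\alpha}{12}.
\]
Thus $N=2,3,4,6$ for $R=\rD_4,\rE_6,\rE_7,\rE_8$. On the basis of series expansions, Deb and Razamat proposed the following.

\begin{conjecture*}[see \cite{DR}]
For $R=\rE_6,\rE_7,\rE_8$, the unflavored generalized Schur index of the Minahan--Nemeschansky theory of type $R$ equals $\mathcal Z\left(q,\frac{h\alpha}{6}\right)$.
\end{conjecture*}

For $\alpha=1$ the index is the character of a simple affine vertex algebra. In this case the conjecture follows by comparing the modular differential equation for the character \cite{AK,BR} with the one that Chandra, Mukhi, and Singh \cite{CMS} proved for \eqref{SQCD}. For general $\alpha$ there is no vertex algebra to appeal to. Ben Zeev, Deb, Kim, and Razamat \cite{BDKR} gave further checks using elliptic Jack functions, but we know of no proof. More recently, Deb and Singh \cite[Conjecture 3]{DS} conjectured that a flavored generalized Schur index satisfies a modular differential equation of the same order in $q$ as the unflavored one. For $\rD_4$ they found such equations from $q$-expansions.

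To state our results we need some notation. The roots span a Euclidean space $V$ and satisfy $|\beta|^2=2$. We write $W$ for the Weyl group, $Q$ for the root lattice, and $Q^*$ for the weight lattice. For $x\in V_\C$ we put $e^\mu:=e^{(\mu,x)}$, and we abbreviate $F((\beta,x))$ by $F(\beta)$. Let $\partial_\xi$ be the derivative in the direction $\xi\in V_\C$, and let $\delta_q:=q\frac{\partial}{\partial q}$. We denote the normalized Eisenstein series by $E_2$ and $E_4$, and we set
\[
\Theta(u):=q^{\frac1{12}}e^{\frac u2}\left(qe^u,e^{-u}\right)_\infty .
\]
For $0\leq j\leq3$ we require the twisted Eisenstein series
\[
A_j(u):=\epsilon_j-\sum_{m\geq1}m^j\left(\frac{q^me^u}{1-q^me^u}-(-1)^j\frac{q^me^{-u}}{1-q^me^{-u}}\right),
\]
where $\epsilon_0:=\frac12\coth\frac u2$, $\epsilon_1:=\frac1{12}$, and $\epsilon_2:=\epsilon_3:=0$. They satisfy
\begin{equation}\label{Arel}
A_0=(\log\Theta)',\qquad A_1=\delta_q\log\Theta,\qquad \delta_qA_j=A_{j+1}'\quad(0\le j\le2).
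\end{equation}
To a quadratic form $S$ on $V$ we attach the heat operator
\[
H_S:=S(\partial)+\alpha\sum_{\beta>0}S(\beta)\bigl(A_0(\beta)\partial_\beta+N\alpha A_1(\beta)\bigr)-N\alpha\tr(S)\,\delta_q ,
\]
where $S(\partial)e^\mu=S(\mu)e^\mu$. Finally, let $\Omega$ be the domain on which $|qe^\beta|<1$ for all $\beta\in R$.

\begin{theorem}\label{PDE}
For each of the four root systems and each $\alpha>0$ there is a unique series
\[
J=J_R(x;q,\alpha)=q^\nu\Bigl(1+\sum_{n\geq1}J_n(x)q^n\Bigr),\qquad J_n\in\C[Q]^W,
\]
such that $H_SJ=0$ for all $S$. The series in parentheses converges on $\Omega$, and
\begin{equation}\label{MDE}
\Bigl(\delta_q^2+\alpha\sum_{\beta>0}A_2(\beta)\partial_\beta+N\alpha^2\sum_{\beta>0}\bigl(A_3(\beta)-A_3(0)\bigr)-\nu^2E_4\Bigr)J=0 .
\end{equation}
\end{theorem}

We next describe the index of a Minahan--Nemeschansky theory. For a root subsystem $R'$ and a number $k$, let
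\[
L_{R'}^k:=\Delta_{R'}+2\alpha\sum_{\beta\in R',\ \beta>0}\bigl(A_0(\beta)\partial_\beta+k\alpha A_1(\beta)\bigr),
\]
where $\Delta_{R'}$ is the Laplacian on the span of $R'$. If $k$ is the Coxeter number of $R'$, then this is the elliptic Calogero--Moser operator, up to conjugation and an additive function of $q$. Let $R_1$ and $R_2$ be the first two factors of
\[
\rA_2\times\rA_2\times\rA_2\subset\rE_6,\qquad \rA_3\times\rA_3\times\rA_1\subset\rE_7,\qquad \rD_4\times\rD_4\subset\rE_8 .
\]
Their Coxeter number is $N$. Fix a root $\gamma$, and introduce coordinates $(y,z)$ by
\begin{equation}\label{coord}
x=y+\tfrac12\log(z/q)\,\gamma,\qquad y\in iV,\quad (y,\gamma)=0,
\end{equation}
so that $z=qe^\gamma$. We consider the following properties of a series $Z\in1+q^{1/2}\,\C[Q^*][[q^{1/2}]]$:
\begin{enumerate}
\item $Z$ is invariant under $W$.
\item $L_{R_1}^NZ=L_{R_2}^NZ$.
\item $Z$ converges on $\Omega$, and there is a constant $\kappa$ such that, for $0<q\le\frac14$ and all $y$,
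\[
\lim_{z\to1^-}(1-z)^{2\alpha}\frac{\partial Z}{\partial z}=\kappa\,(q)_\infty^{2-4\alpha}\prod_{\beta\in R,\ (\beta,\gamma)=1}\bigl(q^{1/2}e^{(\beta,y)}\bigr)_\infty^{-\alpha}.
\]
\end{enumerate}
These are the forms taken here by standard properties of the index of a theory of class $\mathcal S$ (compare \cite{GRR,BDKR}). The first is flavor symmetry. The second expresses that the theory comes from a sphere with two maximal punctures (see \cite{BBT,CD}), so that its index is diagonal in the eigenfunctions attached to them. The third describes Higgsing along the minimal nilpotent orbit. The product is the index of the $h-2$ free hypermultiplets that remain, and the power of $(q)_\infty$ is the same as for the gauge theory of type $\rD_4$.

\begin{theorem}\label{main}
Let $R=\rE_6,\rE_7$, or $\rE_8$, and let $\alpha>0$. Exactly one series has the properties (1), (2), and (3), namely
\[
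Z_R(x;q,\alpha):=q^{-\nu}(q)_\infty^2\,J_R(x;q,\alpha).
\]
It satisfies
\[
Z_R(0;q,\alpha)=\mathcal Z\left(q,\frac{h\alpha}6\right).
\]
\end{theorem}

\begin{remark}
We do not derive (1)--(3) from quantum field theory. For $\rE_6$ this is not needed. There the index is usually defined through Argyres--Seiberg duality \cite{AS,GRRY}, and Theorem \ref{E6} shows that this definition gives $Z_{\rE_6}$. For $\rE_7$ and $\rE_8$ we take (1)--(3) as the definition. For $\rE_7$ we also prove one part of the corresponding duality, which can replace (3) (Theorem \ref{E7}). For $\rE_8$ we make no comparison with a dual gauge theory. With these definitions, \eqref{MDE} proves the conjecture of Deb and Singh for all four theories.
\end{remark}

We briefly explain the method. The equations $H_SJ=0$ are part of a system of first order, whose compatibility amounts to the associativity of a certain product. The associator turns out to be elliptic and free of poles, so it can be read off from a Laurent expansion at the origin. At $x=0$ the root system enters \eqref{MDE} only through $\nu$, and this accounts for the rescaling of $\alpha$ in the conjecture.

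The associative product itself is not new. It is the elliptic solution of the WDVV equations found by Strachan \cite{St}, and the first order system is the one for twisted periods in the sense of Dubrovin \cite{Du}. The single equation with $S(\xi)=|\xi|^2$ is that of the affine Jack polynomials of Etingof and Kirillov \cite{EK}, at a negative level. Our contribution is the construction of the solution $J_R$ and its identification with the index.

Theorem \ref{PDE} is shown in Section \ref{SecPDE}. In Section \ref{SecEx} we compare $J_R$ with gauge theory integrals for $\rD_4$, $\rE_6$, and $\rE_7$. We deduce Theorem \ref{main} in Section \ref{SecMain}.

\section{Proof of Theorem \ref{PDE}}\label{SecPDE}

We use the well-known identities
\begin{equation}\label{moments}
\sum_{\beta>0}(\beta,\xi)^2=h|\xi|^2,\qquad \sum_{\beta>0}(\beta,\xi)^4=3N|\xi|^4 .
\end{equation}
The first shows that exactly $2h-4$ roots have inner product $1$ with a given root. The second is immediate for $\rD_4$. In the other cases $|\xi|^4$ spans the quartic invariants, and the constant is found by taking $\xi$ to be a root.

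Let $\widehat V:=V_\C\oplus\C d\oplus\C c$, with the bilinear form given by $(v,v):=(\xi,\xi)-2bs$ for $v=\xi+bd+sc$. We define a commutative product on $\widehat V$, depending on $x$ and $q$, by ($\xi,\eta\in V_\C$)
\begin{equation}\label{product}
\begin{split}
\xi*\eta&:=\sum_{\beta>0}(\beta,\xi)(\beta,\eta)\bigl(A_0(\beta)\,\beta-A_1(\beta)\,c\bigr)-N(\xi,\eta)\,d,\\
\xi*d&:=\sum_{\beta>0}(\beta,\xi)\bigl(A_1(\beta)\,\beta-A_2(\beta)\,c\bigr),\\
d*d&:=\sum_{\beta>0}\bigl(A_2(\beta)\,\beta-(A_3(\beta)-A_3(0))\,c\bigr)+\frac{h^2E_4}{144N}\,c,\\
c*v&:=Nv.
\end{split}
\end{equation}
The trilinear form $T(v_1,v_2,v_3):=(v_1*v_2,v_3)$ is symmetric. Since $A_0,A_2$ are odd and $A_1,A_3$ are even, the product is equivariant under $\pm W$, which acts trivially on $c$ and $d$. We give a direct proof of the following fact in our normalization.

\begin{lemma}[compare \cite{St}]\label{assoc}
The product $*$ is associative.
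\end{lemma}

\begin{proof}
We have to show that
\[
\mathcal A(v_1,v_2,v_3,v_4):=(v_1*v_2,v_3*v_4)-(v_1*v_3,v_2*v_4)
\]
vanishes. This is clear if one argument is $c$, or if three arguments are $d$. For $0\leq j\leq 2$, let $\mathcal A_j$ stand for the components having $j$ arguments equal to $d$ and the others in $V$.

We begin with the elliptic transformation law. Put $g(z):=\frac z{1-z}$ and
\begin{align*}
P(u;a,b)&:=\frac{a^4}{4b}+\sum_{j=0}^3\binom3ja^{3-j}b^jA_j(u)\\
&=\frac{a^2(a-b)^2}{4b}-\sum_{m\geq0}(mb+a)^3g(q^me^u)-\sum_{m\geq1}(mb-a)^3g(q^me^{-u}).
\end{align*}
Shifting the summation indices and using $g(z)+g(1/z)=-1$ gives
\begin{equation}\label{Pshift}
P(u+\log q;a+b,b)=P(u;a,b).
\end{equation}
For $v=\xi+bd+sc$ with $b\neq0$, it follows from \eqref{moments} that
\begin{equation}\label{cubic}
T(v,v,v)=\sum_{\beta>0}P\bigl((\beta,x);(\beta,\xi),b\bigr)-\frac{3N}{4b}(v,v)^2+\varepsilon b^3,
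\end{equation}
where $\varepsilon$ depends only on $q$. Let $\lambda\in Q$. Then $T$, and hence $\mathcal A$, is unchanged if we replace $x$ by $x+\lambda\log q$ and at the same time apply the isometry
\[
v\mapsto v+b\lambda+\left((\lambda,\xi)+\tfrac b2|\lambda|^2\right)c .
\]
Modulo $c$, this isometry fixes $V$ and sends $d$ to $d+\lambda$. Consequently, if $\mathcal A_i=0$ for all $i<j$, then $\mathcal A_j$ is periodic in $x$ with respect to $2\pi iQ+Q\log q$.

We turn to the poles. Since $(\beta,Q)=\Z$, each polar divisor of the product is a translate by this lattice of a hyperplane $(\beta,x)=0$. Near a generic point of the hyperplane we have, with $\beta_i:=(\beta,v_i)$,
\[
T(v_1,v_2,v_3)=\frac{\beta_1\beta_2\beta_3}{(\beta,x)}+T_0(v_1,v_2,v_3),
\]
where $T_0$ is holomorphic. Up to a holomorphic term, $(v_1*v_2,v_3*v_4)$ therefore equals
\[
\frac{2\beta_1\beta_2\beta_3\beta_4}{(\beta,x)^2}+\frac{\beta_1\beta_2T_0(\beta,v_3,v_4)+\beta_3\beta_4T_0(\beta,v_1,v_2)}{(\beta,x)} .
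\]
On the hyperplane, $T_0$ is invariant under the reflection in $\beta$. Thus there we have $T_0(\beta,v_i,v_j)=\beta_i\ell(v_j)+\beta_j\ell(v_i)$ for some linear form $\ell$. So the polar part is symmetric in $v_1,\dots,v_4$, and it cancels in $\mathcal A$. We conclude that if $\mathcal A_i=0$ for all $i<j$, then $\mathcal A_j$ is holomorphic on a compact torus and so is independent of $x$. It then equals the term of degree $0$ in its expansion at $x=0$.

It remains to compute these terms. With $G:=E_2/12$ we have
\[
A_0(u)=\frac1u+Gu+O(u^3),\qquad A_1(u)=G+O(u^2),\qquad A_2(u)=(\delta_qG)u+O(u^3).
\]
Let $\xi\circ\eta:=\sum_{\beta>0}\frac{(\beta,\xi)(\beta,\eta)}{(\beta,x)}\beta$, so that $(\xi\circ\eta,x)=h(\xi,\eta)$. By \eqref{moments}, the component of $\xi*\eta$ in $V_\C$ is
\[
\xi\circ\eta+NG\bigl((\xi,\eta)x+(\xi,x)\eta+(\eta,x)\xi\bigr)+O(|x|^3).
\]
In degree $0$, these components contribute $2NhG(\xi_1,\xi_2)(\xi_3,\xi_4)$ plus a totally symmetric expression to $(\xi_1*\xi_2,\xi_3*\xi_4)$. The components along $c$ and $d$ contribute $-2NhG(\xi_1,\xi_2)(\xi_3,\xi_4)$. Hence $\mathcal A_0=0$. Next, $\mathcal A_1$ is odd in $x$, and thus $\mathcal A_1=0$. Finally, the term of degree $0$ in $(\xi*\eta,d*d)-(\xi*d,\eta*d)$ is
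\[
h^2\left(\delta_qG+\frac{E_4}{144}-G^2\right)(\xi,\eta),
\]
which vanishes by Ramanujan's identity $12\,\delta_qE_2=E_2^2-E_4$. Hence $\mathcal A_2=0$.
\end{proof}

Our uniqueness arguments rest on leading terms. Let $Y=q^a\bigl(Y_0+O(q^{1/2})\bigr)$, where $Y_0\neq0$ is a Weyl invariant Laurent polynomial. Let $\rho$ be half the sum of the positive roots, and choose a weight $\mu$ of $Y_0$ for which $(\mu,\rho)$ is maximal. Then $\mu$ is dominant, and we call $q^ae^\mu$ a \textit{leading term} of $Y$. If $\mu=0$, then $Y_0$ is constant. Now expand $\frac12\coth\frac u2=\frac12+\sum_{k\geq1}e^{-ku}$. We see that, to find the coefficient of $q^ae^\mu$ in $H_SY$ or $L_{R'}^kY$, we may keep only the leading term of $Y$ and replace $A_0(\beta)$ by $\frac12$ and $A_1(\beta)$ by $\frac1{12}$.

\begin{lemma}\label{lowest}
If $Y$ is as above and $H_SY=0$ for all $S$ with $\tr(S)=0$, then $Y_0$ is constant.
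\end{lemma}

\begin{proof}
Let $r:=\dim V$ and $S(\xi):=(\mu,\xi)^2-\frac1r|\mu|^2|\xi|^2$. Then $\sum_{\beta>0}S(\beta)=h\tr(S)=0$, so the leading term gives
\[
\left(1-\frac1r\right)|\mu|^4+\frac\alpha2\sum_{\beta>0}S(\beta)(\beta,\mu)=0 .
\]
Since $S(\beta)$ is an increasing function of $(\beta,\mu)\geq0$, the last sum is nonnegative by Chebyshev's sum inequality. Therefore $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PDE}]
Put $\partial_d:=\delta_q$, and let $M_v$ denote multiplication by $v$. For $v\in V_\C\oplus\C d$ and a function $\omega$ with values in the dual of $\widehat V$, define
\[
\nabla_v\omega:=\partial_v\omega+\alpha\,\omega\circ M_v .
\]
By \eqref{Arel} we have $\partial_vM_w=\partial_wM_v$, and by Lemma \ref{assoc} the $M_v$ commute. Thus the operators $\nabla_v$ commute.

We first solve $\nabla_d\omega=0$. By \eqref{product}, $M_d$ is a power series in $q$. Its $n$-th coefficient is a Laurent polynomial whose weights are sums of at most $n$ roots. Its constant term $M$ is given by
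\[
\xi\mapsto\frac h{12}\xi,\qquad c\mapsto Nd,\qquad d\mapsto\frac{h^2}{144N}c,
\]
so $\alpha M$ has the eigenvalues $\pm\nu$. The linear form $\omega_0$ with
\[
\omega_0(\xi)=0,\qquad\omega_0(d)=\nu,\qquad\omega_0(c)=-N\alpha
\]
satisfies $\omega_0\circ(\nu+\alpha M)=0$. For $n\geq1$ the map $n+\nu+\alpha M$ is invertible. Hence there is a unique formal solution $\omega=q^\nu\sum_{n\geq0}\omega_nq^n$. It is equivariant under $\pm W$, and the weights of $\omega_n$ are sums of at most $n$ roots. The equation has a singularity of the first kind at $q=0$, and its coefficients are holomorphic on $\Omega$. So $q^{-\nu}\omega$ converges locally uniformly on $\Omega$.

For $\xi\in V$, the series $\nabla_\xi\omega$ is also annihilated by $\nabla_d$. Its coefficient of $q^\nu$ is $\alpha\,\omega_0\circ M_\xi|_{q=0}$. This vanishes on $c$ and $d$, and its value on $\eta\in V$ is $\alpha\bigl(\frac h{12}N\alpha-N\nu\bigr)(\xi,\eta)=0$. The recursion now forces $\nabla_\xi\omega=0$.

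Set $J:=-\omega(c)/(N\alpha)$. Evaluating $\nabla_v\omega=0$ at $c$ gives $\omega(v)=\partial_vJ$ for $v\in V_\C\oplus\C d$. Evaluating $\nabla_\xi\omega=0$ at $\eta$ then gives $H_SJ=0$ for $S=(\xi,\cdot)(\eta,\cdot)$. Evaluating $\nabla_d\omega=0$ at $d$ gives \eqref{MDE}.

The difference of two distinct solutions would, by Lemma \ref{lowest}, begin with a nonzero constant times $q^{\nu+n}$, where $n\geq1$. The equation with $S(\xi)=|\xi|^2$ then gives $n=0$, a contradiction.
\end{proof}

We also need the extreme coefficients of $J$. We write $[a]_n:=a(a+1)\cdots(a+n-1)$.

\begin{lemma}\label{ray}
The series $J$ is even in $x$, and the weights of $J_n$ are sums of at most $n$ roots. For a root $\gamma$, the coefficient of $e^{n\gamma}$ in $J_n$ is
\[
f_n:=\frac{[\alpha]_n\,[N\alpha]_n}{n!\,[1+(N-1)\alpha]_n}.
\]
\end{lemma}

\begin{proof}
The first two claims were seen above. The only way to write $n\gamma$ as a sum of at most $n$ roots is $\gamma+\dots+\gamma$. Let $f(z)$ be the sum of the terms of $q^{-\nu}J$ which are powers of $z=qe^\gamma$, and let $\delta_z:=z\frac{d}{dz}$. Then \eqref{MDE} yields
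\[
\delta_z(\delta_z+2\nu)f=\frac z{1-z}\left(2\alpha\delta_z+N\alpha^2\right)f .
\]
As $2\nu=(N-1)\alpha$, this says that $(n+1)(n+1+2\nu)f_{n+1}=(n+\alpha)(n+N\alpha)f_n$.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Gauge theory integrals}
Put $\widetilde\Theta(u):=q^{-\frac1{24}}(q^{1/2}e^u,q^{1/2}e^{-u})_\infty$. For $u\in(i\R)^n$ and $v\in(i\R)^m$, let
\[
K_{n,m}(u,v):=\prod_{j=1}^n\prod_{k=1}^m\widetilde\Theta(u_j-v_k)^{-\alpha},\qquad
\varrho_n(u):=\prod_{j<k}|\Theta(u_j-u_k)|^{2\alpha}.
\]
We write $\int_{\U(n)}$ for integration against $\varrho_n$ over the torus $(i\R/2\pi i\Z)^n$. We write $\int_{\SU(n)}$ for integration against $\varrho_n$ over the subtorus $\sum u_j=0$. In both cases Haar measure is scaled so that $\prod_{j<k}|e^{u_j}-e^{u_k}|^{2\alpha}$ has integral $1$.

The generalized Schur index of a gauge theory of rank $r$ arises from such an integral by removing the leading power of $q$ and multiplying by $(q)_\infty^{2r}$ (see \cite{DR}). Up to that power of $q$, our integrals are series in $q^{1/2}$ whose coefficients are Laurent polynomials depending continuously on $\alpha$. The same holds for $J$. It thus suffices to prove the identities of this section for irrational $\alpha$.

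Let $L_n^k:=L_{\rA_{n-1}}^k$, acting on functions of $n$ variables, and put
\[
\mathcal H_{n,p}:=L_n^{n-p}-2p\alpha\,\delta_q .
\]
Integration by parts shows that $L_n^k$ is symmetric with respect to $\varrho_n$. Moreover, by \eqref{Arel},
\begin{equation}\label{shiftk}
L_n^{k+1}=L_n^k+\alpha\,(\delta_q\log\varrho_n).
\end{equation}
The next lemma is a form of Langmann's kernel identity \cite{La}. Its use as in part (2) is due to Atai and Langmann \cite{AL}. We include the proof because the constants matter. We write $\partial:=\sum_j\frac{\partial}{\partial u_j}$, and we say that $F$ has \textit{degree} $l$ if $\partial F=lF$.

\begin{lemma}\label{kernel}
The following are true.
\begin{enumerate}
\item With $L_m^n$ acting on $v$ and $L_n^m$ acting on $u$, we have
\[
L_m^nK_{n,m}=\left(L_n^m+\left(\tfrac1n-\tfrac1m\right)\partial^2+2(m-n)\alpha\,\delta_q\right)K_{n,m}.
\]
\item Suppose that $F$ has degree $l$ and $\mathcal H_{n,p}F=\lambda F$. Then $F_1:=\int_{\U(n)}FK_{n,n+p}$ has degree $l$, and
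\[
\mathcal H_{n+p,p}F_1=\left(\lambda+\tfrac{l^2}n-\tfrac{l^2}{n+p}\right)F_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_0:=(\log\widetilde\Theta)'$ and $B_1:=\delta_q\log\widetilde\Theta$. We claim that
\begin{equation}\label{three}
A_0(s-t)\bigl(B_0(s)-B_0(t)\bigr)+B_0(s)B_0(t)=A_1(s-t)+B_1(s)+B_1(t).
\end{equation}
A shift of the argument by $\log q$ sends $(A_0,A_1)$ to $(A_0-1,A_1-A_0+\frac12)$, and it acts in the same way on $(B_0,B_1)$. So the difference of the two sides of \eqref{three} is elliptic in $s$. It has at most one simple pole modulo periods, and hence is constant. At $s=t$ it equals $B_0'+B_0^2-\frac{E_2}{12}-2B_1$. This is zero because $2\delta_q-\partial_u^2$ annihilates
\[
q^{\frac1{24}}(q)_\infty\widetilde\Theta(u)=\sum_{n\in\Z}(-1)^nq^{\frac{n^2}2}e^{nu}.
\]

Now $\Delta_{\rA_{n-1}}+\frac1n\partial^2$ is the full Laplacian in $u$. With $b_{jk}:=B_0(u_j-v_k)$ and $b'_{jk}:=B_0'(u_j-v_k)$, equation \eqref{three} gives
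\[
\left(L_n^m+\tfrac1n\partial^2\right)K_{n,m}=XK_{n,m}+2(n-1)\alpha\,\delta_qK_{n,m},
\]
where
\[
X:=\sum_{j,k}\left(\alpha^2b_{jk}^2-\alpha b_{jk}'\right)+2\alpha^2\sum_{j,\,k<k'}b_{jk}b_{jk'}+2\alpha^2\sum_{k,\,j<j'}b_{jk}b_{j'k}.
\]
Both $X$ and $\partial^2K_{n,m}$ are unchanged when the roles of $u$ and $v$ are interchanged. Subtracting the two resulting equations proves (1).

For (2), use (1) with $m=n+p$, and write $L_n^{n+p}=L_n^{n-p}+2p\alpha(\delta_q\log\varrho_n)$. After we move $L_n^{n-p}$ and $\partial^2$ onto $F$, the three terms involving $\delta_q$ add up to $2p\alpha\,\delta_qF_1$.
\end{proof}

Now let $N\in\{2,3\}$ and $\varpi:=\frac12(1,\dots,1,-1,\dots,-1)\in\R^{2N}$, with $N$ entries of each sign. For $l\geq0$ and $\sum v_k=0$, define
\[
G_l(v):=\int_{\U(N)}e^{l(u_1+\dots+u_N)}K_{N,2N}(u,v),\qquad \sigma:=\frac{N(2N-1)\alpha}{12}.
\]
For a subset $I\subset\{1,\dots,2N\}$ of size $N$, let $L_I$ be the operator $L_N^N$ in the variables $v_k$ with $k\in I$.

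\begin{lemma}\label{unique}
Let $\alpha$ be irrational. Then $G_l$ is the only series $Y$ in $q^\sigma\C[Q^*_{\rA_{2N-1}}]^{S_{2N}}[[q^{1/2}]]$ which satisfies
\begin{equation}\label{two}
\mathcal H_{2N,N}Y=\frac{Nl^2}2Y,\qquad L_IY=L_{I^c}Y\quad\text{for all }I,
\end{equation}
and in which $q^{\sigma+Nl/2}e^{l\varpi}$ has the coefficient
\[
b_l:=\prod_{j=0}^{N-1}\frac{[(j+1)\alpha]_l}{[1+j\alpha]_l}.
\]
\end{lemma}

\begin{proof}
The first equation for $G_l$ is Lemma \ref{kernel} (2). For the second, factor $K_{N,2N}$ into two kernels $K_{N,N}$ and use Lemma \ref{kernel} (1). The claim follows since $L_N^N$ is symmetric and commutes with multiplication by $e^{l(u_1+\dots+u_N)}$.

The coefficient of $q^{\sigma+Nl/2}$ in $G_l$ comes only from the factor $\prod_{j,k}(1-q^{1/2}e^{v_k-u_j})^{-\alpha}$. We expand it by the Cauchy identity for the monic Jack polynomials $P_\lambda$ with parameter $1/\alpha$:
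\[
\prod_{j,k}(1-s_jt_k)^{-\alpha}=\sum_\lambda P_\lambda(s)P_\lambda(t)\prod_{\square\in\lambda}\frac{\operatorname{arm}(\square)+\alpha\operatorname{leg}(\square)+\alpha}{\operatorname{arm}(\square)+\alpha\operatorname{leg}(\square)+1}.
\]
The $P_\lambda$ are orthogonal on the torus for the weight $\prod_{j<k}|s_j-s_k|^{2\alpha}$ (see \cite[VI.10]{Ma} for both facts). In $N$ variables we have $P_{(l^N)}(s)=(s_1\cdots s_N)^l$. So the coefficient in question is $b_lP_{(l^N)}(e^{v_1},\dots,e^{v_{2N}})$, as required.

Finally, let $q^{\sigma+a}e^\mu$ be a leading term of a nonzero solution of \eqref{two}. Since $\alpha$ is irrational, we may separate the terms with and without $\alpha$. The first equation gives $|\mu|^2=Nl^2/2$ and $Na=(\mu,\rho)$. The second shows that $\sum_{j<k}(\mu_j-\mu_k)$ is the same over $I$ and over $I^c$. For $N\leq3$, this sum is $N-1$ times the difference of the largest and the smallest entry. Taking $I=\{1,\dots,N-1,2N\}$ gives $\mu_1=\mu_N$. Taking $I=\{1,N+2,\dots,2N\}$ gives $\mu_{N+1}=\mu_{2N}$. Hence $\mu=l\varpi$ and $a=Nl/2$. Applying this to $Y-G_l$ completes the proof.
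\end{proof}

\subsection{The case $\rD_4$}
We take the roots to be $\pm e_j\pm e_k$ in $\R^4$.

\begin{theorem}\label{D4}
We have
\[
J_{\rD_4}(v;q,\alpha)=\int_{\SU(2)}K_{2,4}(u,v).
\]
In particular, $\mathcal Z(q,\alpha)=q^{-\alpha/2}(q)_\infty^2\,J_{\rD_4}(0;q,\alpha)$.
\end{theorem}

\begin{proof}
Both sides are even in $v$ and contain only terms of even degree. So it suffices to compare their parts of degree $2l\geq0$ on $\sum v_k=0$. On the right this part is $G_l$. Let $Y$ be the one on the left.

The form $S(\xi)=|\xi|^2-\frac12(\sum\xi_k)^2$ has trace $2$, equals $2$ on $e_j-e_k$, and vanishes on $e_j+e_k$. Hence $H_SJ=0$ gives $\mathcal H_{4,2}Y=l^2Y$. The form $\frac12(\xi_1-\xi_2)^2-\frac12(\xi_3-\xi_4)^2$ and its permutations give the other equations in \eqref{two}. Moreover $\sigma=\nu$, and by Lemma \ref{ray} the relevant coefficient of $Y$ is $f_l=b_l$. Thus $Y=G_l$ by Lemma \ref{unique}.
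\end{proof}

\subsection{The case $\rE_6$}
We first make an observation which applies to both $\rE_6$ and $\rE_7$. Put $(k,p):=(2,3)$ for $\rE_6$ and $(k,p):=(3,2)$ for $\rE_7$, so that $N=k+1=6-p$. Write $x=(w,v)$ according to the subsystem $\rA_{k-1}\times\rA_5$.

The remaining roots are the weights of $(\mathbf2,\mathbf{20})$ for $\rE_6$, and of $(\mathbf3,\mathbf{15})$ and its dual for $\rE_7$. Their components have squared lengths $(\frac12,\frac32)$ and $(\frac23,\frac43)$, respectively. So $S:=|v|^2-p|w|^2$ vanishes on them. As $N\tr(S)=2p$, the equation $H_SJ=0$ reads
\[
L_6^{6-p}J=p\left(L_k^{k+1}+2\alpha\,\delta_q\right)J .
\]
Using \eqref{shiftk} as in the proof of Lemma \ref{kernel} (2), we find that
\begin{equation}\label{transfer}
\mathcal H_{k,1}F=\lambda F\qquad\text{implies}\qquad\mathcal H_{6,p}\int_{\SU(k)}FJ=p\lambda\int_{\SU(k)}FJ .
\end{equation}

Argyres--Seiberg duality \cite{AS} relates $\SU(3)$ with six flavors to the $\rE_6$ theory coupled to $\SU(2)$ with one flavor. Following Gadde, Rastelli, Razamat, and Yan \cite{GRRY}, one defines the $\rE_6$ index as the solution of the resulting integral equation. For the generalized Schur index $Z=q^{-\alpha}(q)_\infty^2Y$, this equation is
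\begin{equation}\label{AS}
\int_{\SU(3)}K_{3,6}\left(u+\tfrac s3(1,1,1),v\right)=\int_{\SU(2)}K_{1,2}(s,w)\,Y(w,v)\qquad(s\in i\R).
\end{equation}
Here $q^{-\alpha}Y$ is a power series in $q^{1/2}$ whose coefficients are Laurent polynomials, even in $w=(w_1,-w_1)$.

\begin{theorem}\label{E6}
The unique solution of \eqref{AS} is $Y=J_{\rE_6}$.
\end{theorem}

\begin{proof}
For $l\geq0$ let
\[
g_l(w):=\int_{\U(1)}e^{ls}K_{1,2}(s,w)=q^{\frac\alpha{12}+\frac l2}\bigl(C_l(w)+O(q)\bigr).
\]
Here $C_l$ is the Gegenbauer polynomial, defined by
\[
\sum_{l\geq0}C_lt^l=(1-te^{w_1})^{-\alpha}(1-te^{-w_1})^{-\alpha}.
\]
The $C_l$ are orthogonal for the probability measure proportional to $|e^{w_1}-e^{-w_1}|^{2\alpha}$. The top coefficient of $C_l$ is $[\alpha]_l/l!$, and its squared norm is $\frac{\alpha[2\alpha]_l}{(\alpha+l)\,l!}$. The lowest coefficient of the difference of two solutions of \eqref{AS} is orthogonal to every $C_l$. This proves uniqueness.

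For $Y=J$, both sides of \eqref{AS} are invariant under $(s,v)\mapsto(-s,-v)$. Taking Fourier coefficients in $s$, we are left with showing that $Y_l:=\int_{\SU(2)}g_lJ$ equals $G_l$ for $l\geq0$. We check the conditions of Lemma \ref{unique}, noting that $\frac\alpha6+\frac\alpha{12}+\alpha=\sigma$.

By Lemma \ref{kernel} (2) we have $\mathcal H_{2,1}g_l=\frac{l^2}2g_l$. So \eqref{transfer} gives the first equation in \eqref{two}. Next, let $S$ be the difference of the squared lengths of the projections to the two systems $\rA_2$ belonging to $I$ and $I^c$. This form vanishes on all other roots, so $H_S=L_I-L_{I^c}$. As this operator acts only on $v$, the second equation follows.

Finally, we have $(\beta,\varpi)\leq|\varpi|^2$ for all roots, with equality only for the two roots whose second component is $\varpi$. By Lemma \ref{ray}, the monomial $e^{l(\varpi,v)}$ therefore does not occur in $J_n$ for $n<l$. Its coefficient in $J_l$ is a Laurent polynomial in $e^{w_1}$ with top term $f_le^{lw_1}$. By orthogonality, the coefficient of $q^{\sigma+3l/2}e^{l\varpi}$ in $Y_l$ is
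\[
f_l\cdot\frac{l!}{[\alpha]_l}\cdot\frac{\alpha[2\alpha]_l}{(\alpha+l)\,l!}=\frac{[\alpha]_l\,[3\alpha]_l}{l!\,[1+2\alpha]_l}\cdot\frac{[2\alpha]_l}{[1+\alpha]_l}=b_l .\qedhere
\]
\end{proof}

\subsection{The case $\rE_7$}
The quiver with gauge group $\SU(2)\times\SU(4)$ and six flavors is dual to the $\rE_7$ theory coupled to a quiver with gauge group $\SU(3)\times\SU(2)$ (see \cite{BBT}). The next theorem is the part of this duality of baryon number zero.

\begin{theorem}\label{E7}
We have
\[
\int_{\U(4)}K_{4,6}\int_{\U(2)}K_{2,4}=\int_{\SU(3)}J_{\rE_7}\int_{\U(2)}K_{2,3}\int_{\U(1)}K_{1,2},
\]
where each integral is taken in the first argument of the kernel that follows it.
\end{theorem}

\begin{proof}
We start from $\mathcal H_{p,p}1=0$ and apply Lemma \ref{kernel} (2) and \eqref{transfer}. This shows that $\mathcal H_{6,2}$ annihilates both sides. Both have the form $q^{5\alpha/2}(1+O(q^{1/2}))$. A leading term $q^{5\alpha/2+a}e^\mu$ of their difference would have $a>0$ and $|\mu|^2+2\alpha(\mu,\rho)=4\alpha a$. For irrational $\alpha$ this forces $\mu=0$ and $a=0$, which is impossible.
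\end{proof}

\section{Proof of Theorem \ref{main}}\label{SecMain}

We begin with the behavior of $J$ at the boundary of $\Omega$.

\begin{lemma}\label{Higgs}
For each of the four root systems, $Z_R=q^{-\nu}(q)_\infty^2J_R$ has property (3), with
\[
\kappa=\frac{\Gamma(2\alpha)\Gamma(1+2\nu)}{\Gamma(\alpha)\Gamma(N\alpha)}\neq0 .
\]
\end{lemma}

\begin{proof}
We use the coordinates \eqref{coord}, with $\frac12\leq z<1$ and $0<q\leq\frac14$. Let $\omega$ be as in Section \ref{SecPDE}. A monomial $q^ne^\mu$ of $q^{-\nu}\omega$ has absolute value $q^{n-(\mu,\gamma)/2}z^{(\mu,\gamma)/2}$. The exponent of $q$ is nonnegative, and it is zero only for $\mu=n\gamma$. Since the expansion into monomials converges absolutely on $\Omega$, the function $q^{-\nu}\omega$ is bounded at $z=\frac12$, uniformly in $y$ and $q$. For the same reason, Lemma \ref{ray} gives
\begin{equation}\label{qzero}
\lim_{q\to0}q^{-\nu}\frac{\partial J}{\partial z}=f'(z),\qquad f(z):={}_2F_1(\alpha,N\alpha;1+2\nu;z).
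\end{equation}

Put $\widehat\gamma:=\gamma-c$. Then $(\widehat\gamma,\widehat\gamma)=2$, and $(\widehat\gamma,v)=\partial_v\log z$ for $v\in V_\C\oplus\C d$. Let $\Pi$ be the orthogonal projection onto $\C\widehat\gamma$. The roots orthogonal to $\gamma$ do not contribute to $M_\gamma$. So \eqref{cubic} shows that $M_\gamma+\frac{4z}{1-z}\Pi$ is bounded uniformly in $y$, $z$, and $q$. Set
\[
t:=-\log(1-z),\qquad\widetilde\omega:=q^{-\nu}(1-z)^{2\alpha}\omega .
\]
As $\partial_\gamma=2z\frac{\partial}{\partial z}$, the equation $\nabla_\gamma\omega=0$ becomes
\[
\frac{\partial\widetilde\omega}{\partial t}=-2\alpha\,\widetilde\omega\circ(1-\Pi)+O\left(e^{-t}|\widetilde\omega|\right).
\]
By Gronwall's inequality, $\widetilde\omega$ is uniformly bounded. It follows that, as $z\to1$, the part $\widetilde\omega\circ(1-\Pi)$ tends to $0$ and the part $\widetilde\omega\circ\Pi$ converges, both uniformly. Thus $\widetilde\omega\to\phi(y,q)\,(\widehat\gamma,\cdot)$ for some function $\phi$. Evaluating at $\gamma$ gives
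\begin{equation}\label{limit}
\lim_{z\to1^-}q^{-\nu}(1-z)^{2\alpha}\frac{\partial J}{\partial z}=\phi(y,q),
\end{equation}
uniformly in $y$ and $q$.

To find $\phi$, take $v=\xi+bd$ with $(\widehat\gamma,v)=0$, that is, $(\xi,\gamma)=-b$. The corresponding $\partial_v$ are the derivatives in $y$ and $q$ at fixed $z$. The vector $v*\widehat\gamma$ is regular at $z=1$. So we may pass to the limit in $(\nabla_v\omega)(\widehat\gamma)=0$, and we obtain
\[
\partial_v(q^\nu\phi)=-\frac\alpha2\,T(v,\widehat\gamma,\widehat\gamma)\big|_{z=1}\;q^\nu\phi .
\]
By \eqref{product} and \eqref{Arel},
\[
T(v,\widehat\gamma,\widehat\gamma)=Nb+\sum_{\beta>0}(\beta,\gamma)^2\,\partial_v\log\Theta(\beta)
=\partial_v\log\Biggl(q^N\frac{\Theta(\gamma)^4}{(1-z)^4}\prod_{(\beta,\gamma)=1}\Theta(\beta)\Biggr).
\]
The product has $2h-4$ factors, and $\beta\mapsto\gamma-\beta$ permutes them. Hence, at $z=1$, the expression in parentheses equals
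\[
q^{-\frac h6}(q)_\infty^8\prod_{(\beta,\gamma)=1}\bigl(q^{1/2}e^{(\beta,y)}\bigr)_\infty^2 .
\]
We conclude that
\[
\phi=\kappa\,(q)_\infty^{-4\alpha}\prod_{(\beta,\gamma)=1}\bigl(q^{1/2}e^{(\beta,y)}\bigr)_\infty^{-\alpha}
\]
for some constant $\kappa$. Since \eqref{limit} is uniform, we may let $q\to0$ and use \eqref{qzero}. This gives $\kappa=\lim_{z\to1^-}(1-z)^{2\alpha}f'(z)$, which has the stated value by the formulas of Euler and Gauss for ${}_2F_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S_0(\xi):=|\xi_1|^2-|\xi_2|^2$, where $\xi_j$ is the projection of $\xi$ to the span of $R_j$. The roots outside $R_1\cup R_2$ are either orthogonal to both systems, or they are weights of the following representations:
\begin{align*}
\rE_6&:\quad(\mathbf3,\mathbf3,\mathbf3)\text{ and its dual},\\
\rE_7&:\quad(\mathbf6,\mathbf6,\mathbf1),\ (\mathbf4,\mathbf4,\mathbf2)\text{ and its dual},\\
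\rE_8&:\quad(\mathbf8_v,\mathbf8_v),\ (\mathbf8_s,\mathbf8_s),\ (\mathbf8_c,\mathbf8_c).
\end{align*}
In each case $S_0$ vanishes on them. As $\tr(S_0)=0$, we get $H_{S_0}=L_{R_1}^N-L_{R_2}^N$. Hence $Z_R$ has the properties (1) and (2) by Theorem \ref{PDE}, and it has property (3) by Lemma \ref{Higgs}.

Conversely, suppose that $Z$ satisfies (1) and (2). The forms $S$ of trace $0$ with $H_SZ=0$ make up a $W$-invariant space which contains $S_0$. For $\rE_6$, $\rE_7$, and $\rE_8$, the quadratic forms of trace $0$ form an irreducible representation of $W$. These are the representations $\phi_{20,2}$, $\phi_{27,2}$, and $\phi_{35,2}$ of \cite[Section 13.2]{Ca}. Thus $H_SZ=0$ whenever $\tr(S)=0$.

These operators do not involve $\delta_q$. By Lemma \ref{lowest}, we can therefore remove the coefficients of $Z$ one after another by subtracting constant multiples of $q^{j/2}Z_R$. This shows that $Z=F(q)Z_R$ with $F\in1+q^{1/2}\C[[q^{1/2}]]$. If $Z$ also satisfies (3), then $F$ converges for small $q$. As $\kappa\neq0$ in Lemma \ref{Higgs}, it is constant, and so $F=1$.

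Finally, we set $x=0$ in \eqref{MDE}. Since $A_2(0)=0$, we find that
\[
\left(\delta_q^2-\nu^2E_4\right)J_R(0;q,\alpha)=0 .
\]
For $\nu>0$ this equation has only one solution in $q^\nu(1+q\,\C[[q]])$. The pairs $(R,\alpha)$ and $\left(\rD_4,\frac{h\alpha}6\right)$ have the same value of $\nu$. Therefore $J_R(0;q,\alpha)=J_{\rD_4}\left(0;q,\frac{h\alpha}6\right)$, and Theorem \ref{D4} completes the proof.
\end{proof}

\begin{remark}
The proof shows that (1) and (2) determine the index up to a factor $F(q)$. For $\rE_6$ and $\rE_7$, Theorems \ref{E6} and \ref{E7} show that duality fixes this factor in the same way as (3) does.
\end{remark}

\end{document}
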